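# Critical points of the spectral action with non-zero torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfäffle and Stephan derived the equations of motion of the truncated Chamseddine–Connes action with skew torsion on closed four-manifolds, and posed the problem of finding solutions with non-zero torsion. We construct volume-constrained critical points with non-zero torsion for all coupling constants and all volumes. For the spectral couplings we also construct them on $S^4$, $T^4$ and K3. For an explicit open range of couplings we construct unconstrained critical points on $S^2\times S^2$. We prove that every half conformally flat critical point is Einstein and torsion-free. Finally, the untruncated action has infinitely many critical points with non-zero torsion in every dimension $n\ge4$.

## 1. Introduction

### The problem

Let $(M,g)$ be a closed connected Riemannian spin manifold and $T$ a 3-form. The connection $\nabla^g_XY+T(X,Y,\cdot)^\sharp$ has Dirac operator $D=D^g+\frac32T\cdot$ and spectral action
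$$I(g,T)=\operatorname{Tr}F(D^2/\Lambda^2).$$
In dimension four, up to multiples of the volume and the Euler characteristic, the first three terms of its large-$\Lambda$ expansion are
$$\tilde I=\int_M\big(-\alpha R-\beta\|W\|^2+\gamma_1\|T\|^2-\gamma_2\|\delta T\|^2\big)\,dv .$$
Here $R$ and $W$ are the scalar and Weyl curvatures of $g$. We write $\|\cdot\|$ for the full tensor norm and $|\cdot|$ for the usual norm on forms.

As in [PS], we allow arbitrary $\alpha,\beta,\gamma_1,\gamma_2>0$. Put
$$\theta=\sqrt{\gamma_1/\alpha}\,{*T},\qquad b=\beta/\alpha,\qquad \kappa=2\gamma_2/\gamma_1,\qquad c=\kappa/b .$$
Then $\tilde I=-\alpha\mathcal S$, where
$$\mathcal S(g,\theta)=\mathcal S_{b,\kappa}(g,\theta)=\int_M\big(R-6|\theta|^2+b\|W\|^2+\kappa|d\theta|^2\big)\,dv .$$
The heat coefficients in [PS, Props. 5.4, 5.5] give $\gamma_1=9\alpha$ and $\gamma_2=30\beta$. So the *spectral value* of $c$ is $20/3$.

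Following [PS], a *critical point* is critical among pairs of the same volume. Let $\mathcal B$ be the gradient of $\int\|W\|^2$, that is, the Bach tensor. Put $\omega=d\theta$ and $\tau_{ij}=\omega_{ik}\omega_{jk}-\frac12|\omega|^2g_{ij}$. The critical points of $\mathcal S$ are the solutions of
$$\kappa\,\delta d\theta=6\theta,\qquad \operatorname{Ric}=\lambda g+6\,\theta\otimes\theta-\kappa\tau+b\mathcal B,\tag{1}$$
where $\lambda\in\mathbb R$ is a Lagrange multiplier (see §2).

### Previous results

The action $\tilde I$ is computed in [HPS, ILV, PS], and is extended to general torsion in [PS2]. The equations of motion are [PS, Thm. 5.7]. They are printed there without the multiplier, so they are the case $\lambda=0$ of (1). We treat both versions.

The critical points exhibited in [PS] are Einstein metrics with $T=0$. Lemmas 5.10 and 5.13 of [PS] exclude two special forms of torsion on certain conformally flat warped products, for $\lambda=0$. Finding solutions with $T\neq0$ is posed there as "a challenge". To my knowledge it has remained open.

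The closest examples I know come from Weyl geometry, where $R-6|\theta|^2$ is the scalar curvature of a Weyl connection up to a divergence. By the Gauss–Bonnet formula of [PPS], compact Einstein–Weyl structures of positive scalar curvature, such as those in [MPPS], can be reinterpreted as solutions of (1). This works for $c=4$ and gives $\lambda>0$, so it covers neither the spectral value nor the printed equations.

### New results

**Theorem 1.** Let $N$ be the unit tangent bundle of a closed oriented surface of genus at least two. For all $\alpha,\beta,\gamma_1,\gamma_2>0$ and every $V>0$, the spin manifold $S^1\times N$ carries an explicit locally homogeneous critical point of $\tilde I$ with volume $V$ and nowhere vanishing torsion.

**Theorem 2.** If $0<c<4$, that is, if $\alpha\gamma_2<2\beta\gamma_1$, then $S^2\times S^2$ carries a smooth solution of (1) with $\lambda=0$ and $T\not\equiv0$.

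For the next theorem let $(M^4,g_0)$ satisfy $\operatorname{Ric}=\lambda_0g_0$, and let $G$ be a finite group of isometries. Let $\Sigma_0$ and $\Sigma_1$ be the non-zero spectra of the Laplacian on $G$-invariant functions and on $G$-invariant coexact 1-forms. Let $\Sigma_2$ be the spectrum of the Lichnerowicz Laplacian $\Delta_L=\nabla^*\nabla+\cdots$ on $G$-invariant transverse traceless (TT) tensors.

**Theorem 3.** Suppose that $\mu\in\Sigma_1$ and
$$\tfrac43\lambda_0\notin\Sigma_0,\qquad 2\lambda_0\notin\Sigma_2,\qquad \tfrac43\lambda_0+\tfrac c{12}\mu\notin\Sigma_2.\tag{2}$$
Then there are smooth critical points with $T\not\equiv 0$ converging in $C^\infty$ to $(\frac{\kappa\mu}6g_0,0)$. For $c=20/3$ this applies to infinitely many $\mu$ on each of $S^4$, $T^4$ and K3.

**Theorem 4.** For any couplings and any $\lambda$, a solution of (1) with $W^+=0$ or $W^-=0$ has $T=0$ and is Einstein.

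Theorem 4 contains both non-existence lemmas of [PS], with no ansatz for the metric or the torsion. By Theorem 3, its hypothesis cannot be weakened to smallness of $W$.

**Theorem 5.** Let $n\ge4$, and give $S^3\times T^{n-3}$ the spin structure that is trivial on the torus. Let $F\ge0$ be a Schwartz function on $[0,\infty)$ with $F(0)>0$. For all $\Lambda,V>0$, the untruncated action $I$ has a sequence of critical points of volume $V$, with non-zero parallel torsion, along which $I\to\infty$.

Theorem 5 covers smooth cut-off functions and the heat trace. For $n=4$ its metrics are conformally flat, so Theorem 4 fails for the untruncated action.

I do not decide whether solutions with $\lambda=0$ and $T\not\equiv0$ exist when $c\ge4$, in particular when $c=20/3$.

## 2. Preliminaries

The gradient of $\mathcal S-2\lambda\operatorname{Vol}$ with respect to $\theta$ is $2(\kappa\delta d\theta-6\theta)$. With $\theta$ fixed, its gradient with respect to $g$ is
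$$\mathcal E=-\operatorname{Ric}+\tfrac12\big(R-6|\theta|^2-2\lambda\big)g+6\,\theta\otimes\theta-\kappa\tau+b\mathcal B .$$
Since $\tau$ and $\mathcal B$ are trace-free, $\operatorname{tr}\mathcal E=0$ reads
$$R=4\lambda+6|\theta|^2.\tag{3}$$
This is also the trace of the second equation in (1). Hence (1) is the Euler–Lagrange system.

For constant $\rho>0$ we have
$$\mathcal S_{\rho b,\rho\kappa}(\rho g,\theta)=\rho\,\mathcal S_{b,\kappa}(g,\theta).\tag{4}$$

We also use symmetric criticality [Pa]. Suppose a compact group acts linearly on the fields and preserves a functional. At a fixed point, the first variation is an invariant continuous linear form. By averaging, it vanishes if it vanishes on invariant variations.

## 3. Proof of Theorem 1

By (4) we may assume $b=1/8$. Put $m=\sqrt{6/\kappa}$.

Consider a three-dimensional Lie group with an orthonormal left-invariant frame satisfying $[e_2,e_3]=\ell_1e_1$ and cyclically, where
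$$\ell_{1,2}=\tfrac z2-x\pm\sqrt Q,\qquad \ell_3=z,\qquad Q>0 .$$
By [Mi, §4], the Ricci eigenvalues are $2\mu_2\mu_3$, $2\mu_1\mu_3$, $2\mu_1\mu_2$, where $\mu_i=\frac12(\ell_1+\ell_2+\ell_3)-\ell_i$. Here they are
$$-x(z+2\sqrt Q),\qquad -x(z-2\sqrt Q),\qquad \tfrac12z^2-2Q .$$

Take the Riemannian product with a line, and let $\theta=ae^3$. Then $\delta d\theta=z^2\theta$ and $|d\theta|^2=a^2z^2$. On such a product, $\|W\|^2$ is twice the squared norm of the trace-free Ricci tensor of the three-dimensional factor. So the integrand of $\mathcal S$ is the constant
$$L=-2zx+\tfrac12z^2-2Q+2x^2Q+\tfrac16X^2+a^2(\kappa z^2-6),\qquad X:=2Q-zx-\tfrac12z^2 .$$
Its partial derivatives are
$$L_Q=-2+2x^2+\tfrac23X,\qquad L_x=-2z+4xQ-\tfrac13zX,$$
$$L_z=z-2x-\tfrac13(x+z)X+2\kappa za^2,\qquad L_a=2a(\kappa z^2-6).$$

By the intermediate value theorem there is $x\in(0,\min(1,m/2))$ with
$$3(m-2x)(1-x^2)=m^2x.\tag{5}$$
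For this $x$ we have $mx<3(1-x^2)<3-x^2$. We may therefore set
$$z=m,\qquad Q=\frac{m(3-x^2)}{4x},\qquad a^2=\frac{mx\,(3-x^2-mx)}{12}>0 .$$
Equation (5) says exactly that $X=3(1-x^2)$. Substitution shows that all four derivatives of $L$ vanish.

Moreover $2Q=X+mx+m^2/2>m^2/2$, so $\ell_1,\ell_3>0>\ell_2$. The Lie algebra is therefore $\mathfrak{sl}_2(\mathbb R)$. Since $N=\Gamma\backslash PSL_2(\mathbb R)$ for a cocompact lattice $\Gamma$, the pair $(g,\theta)$ descends to $S^1\times N$. The length of the circle is arbitrary, so every volume occurs.

It remains to check the full system, with $\lambda=L/2$. The first equation in (1) holds because $\kappa z^2=6$.

The tensor $\mathcal E$ is left-invariant and even in $\theta$. On the universal cover it is preserved by the reflection of the line, and by the automorphisms that reverse two of $e_1,e_2,e_3$. Hence it is diagonal with constant entries.

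Varying $g$ in the direction $\mathcal E$ thus only rescales the frame, and stays within our family. On this family $\mathcal S-2\lambda\operatorname{Vol}=(L-2\lambda)\operatorname{Vol}$, whose derivative vanishes at our point. So $\int\|\mathcal E\|^2=0$. ∎

## 4. Proof of Theorem 2

### Reduction to one variable

For $x\in[-\ell,\ell]$ and $\varphi\in\mathbb R/2\pi\mathbb Z$, consider
$$\hat g=g_{S^2}+\frac{dx^2}{\psi(x)}+\psi(x)\,d\varphi^2,\qquad g=u(x)^2\hat g,\qquad\theta=A(x)\,d\varphi,$$
where
$$\psi>0\text{ on }(-\ell,\ell),\qquad\psi(\pm\ell)=0,\qquad\psi'(\pm\ell)=\mp2,\qquad A(\pm\ell)=0.\tag{6}$$
If $\psi,A,u$ are smooth on the closed interval and $u>0$, this is a smooth pair on $S^2\times S^2$.

Let $O(3)\times O(2)$ act on pairs by pull-back, with the reflections in $O(2)$ also changing the sign of $\theta$. This action preserves $\mathcal S$. Every invariant pair has the above form, with $x$ the moment map of the rotation of the second factor. By symmetric criticality it suffices to vary $(\ell,\psi,A,u)$.

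The metric $\hat g$ is a product of surfaces. It has scalar curvature $\hat R=2-\psi''$ and $\|W\|^2=\hat R^2/3$. Hence $\mathcal S=8\pi^2(Y+bE)$, where
$$E=\int_{-\ell}^{\ell}\Big(\tfrac13(2-\psi'')^2+cA'^2\Big)dx,\qquad Y=\int_{-\ell}^{\ell}\big(6\psi u'^2+Uu^2\big)dx,\qquad U=2-\psi''-\frac{6A^2}{\psi}.$$

Let $\mathcal H$ be the Hilbert space with squared norm $\int\big((\ell^2-x^2)u'^2+u^2\big)dx$. It is the space of rotationally symmetric $H^1$ functions on a round two-sphere, so it embeds compactly in $L^p$ for every $p<\infty$. Call $(\ell,\psi,A,u)$ *admissible* if $\psi\in H^2$ and $A\in H^1$ satisfy (6), and $0\ne u\in\mathcal H$.

To compare different values of $\ell$, substitute $x=\ell y$ and $\psi=\ell\Psi(y)$. The map $\Psi\mapsto\Psi/(1-y^2)$ is continuous from $C^1$ functions vanishing at $\pm1$ to $C^0$. Also $A^2\le(1-y^2)\int A_y^2\,dy$. So the admissible quadruples form an open subset of an affine Hilbert space, and $E,Y$ are $C^1$ on it.

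We shall minimise $E$ over admissible quadruples with $Y\le0$. Let $e$ be the infimum.

### Step 1: $e<16$

Since $c<4$, we can choose $a>1$ with $ca^2<4$. Choose $\zeta\in C_c^\infty(-2,2)$ with $\zeta\ge0$ and $\zeta=1$ near $0$. For $v\in C_c^\infty(\mathbb R)$ and small $\varepsilon>0$ put
$$\ell=2,\qquad\psi=x^2-\tfrac12|x|^3+\varepsilon^2\zeta,\qquad A=a\varepsilon\big(1-\tfrac12|x|\big),\qquad u=v(x/\varepsilon).$$
Then $2-\psi''=3|x|-\varepsilon^2\zeta''$ and $\int|x|\zeta''=2$. Therefore
$$E=16-(4-ca^2)\varepsilon^2+O(\varepsilon^4)<16 .$$
With $x=\varepsilon y$ and $y=\tan s$ we also find
$$\lim_{\varepsilon\to0}\frac{Y}{6\varepsilon}=\int_{\mathbb R}\Big((1+y^2)v_y^2-\frac{a^2v^2}{1+y^2}\Big)dy=\int_{-\pi/2}^{\pi/2}\big(v_s^2-a^2v^2\big)\,ds .$$
The first Dirichlet eigenvalue of the last interval is $1<a^2$. So the limit is negative for a suitable $v$.

### Step 2: pinching costs at least 16

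Suppose $\psi\in H^2$ is non-negative, satisfies the boundary conditions, and has an interior zero. Then $\psi'$ also vanishes there. This zero cuts the interval into two pieces. Each can be parametrised by $[0,d]$ so that $\psi(0)=0$, $\psi'(0)=2$ and $\psi(d)=\psi'(d)=0$.

Integration by parts gives $\int_0^d(d-x)(2-\psi'')\,dx=d^2+2d$. By Cauchy–Schwarz,
$$\tfrac13\int_0^d(2-\psi'')^2dx\ge\frac{(d+2)^2}{d}\ge8 .$$
Adding the two pieces gives $E\ge16$.

### Step 3: the infimum is attained

Take a minimising sequence with $\|u_j\|_{L^2}=1$. Since $\int(2-\psi'')=4\ell+4$, we have $E\ge(4\ell+4)^2/(6\ell)$. So $\ell_j$ stays in a compact subset of $(0,\infty)$.

Rescale to a fixed interval and pass to a subsequence. Then $\ell_j\to\ell$, and $\psi_j\to\psi$ weakly in $H^2$ and strongly in $C^1$. Likewise $A_j\to A$ weakly in $H^1$ and uniformly. The limit has $E\le e<16$, so $\psi>0$ in the interior by Step 2.

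It follows that $\Psi_j/(1-y^2)$ converges uniformly to a positive function. Thus $A_j^2/\psi_j$ converges boundedly and pointwise in the interior, and $U_j\to U$ weakly in $L^2$.

From $Y\le0$ and the compactness of $\mathcal H\subset L^4$ we get
$$\|u_j\|_{\mathcal H}^2\le C\|u_j\|_{L^4}^2\le\tfrac12\|u_j\|_{\mathcal H}^2+C' .$$
So a subsequence of $u_j$ converges weakly in $\mathcal H$ and strongly in $L^4$ to some $u\neq0$. The limit satisfies $Y\le0$ and is a minimiser. Replacing $u$ by $|u|$, we may assume $u\ge0$.

### Step 4: the minimiser has torsion and is critical

First, $Y(\ell,\psi,A,v)\ge0$ for all $v\in\mathcal H$. Otherwise the constraint could be satisfied for all nearby $(\psi,A)$, so $(\psi,A)$ would be a free local minimum of $E$. This forces $A=0$ and $\psi''''=0$, hence $\psi=(\ell^2-x^2)/\ell$. But then $U>0$, contradicting $Y\le0$.

So $Y=0$ at the minimiser, and $u$ is a weak solution of $6(\psi u')'=Uu$. By uniqueness for this ODE, $u>0$ in the interior.

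Suppose that $A\equiv0$. Approximate $\psi$ in $H^2$ by smooth functions $\psi_j$ satisfying (6). The corresponding quadratic forms on $\mathcal H$ converge in norm. So the lowest eigenvalue $\sigma_j$ of $6\Delta+\hat R_j$ tends to $0$.

If $v_j>0$ is the eigenfunction, then $v_j^2\hat g_j$ has scalar curvature $\sigma_jv_j^{-2}$. Apply to this metric the Gauss–Bonnet formula
$$128\pi^2=32\pi^2\chi(S^2\times S^2)=\int\Big(\|W\|^2+\tfrac16R^2-2\|\operatorname{Ric}-\tfrac R4g\|^2\Big)dv .$$
It gives $16\le E(\psi_j,0)+\ell\sigma_j^2/3$. In the limit $16\le e$, contradicting Step 1. Thus $A\not\equiv0$.

Along the variation $\dot A=A$ we now have $dY<0$ and $dE>0$. The Lagrange multiplier rule therefore gives $dE+\nu\,dY=0$ with $\nu>0$. Replace $u$ by $\sqrt{b\nu}\,u$. Since $Y$ is quadratic in $u$, we obtain $d(Y+bE)=0$.

### Step 5: regularity

The Euler–Lagrange equations include
$$6\psi u'=\int_{-\ell}^xUu,\qquad \kappa A''=-\frac{6Au^2}{\psi},\qquad\Big(\tfrac{2b}3(2-\psi'')+u^2\Big)''=6u'^2+\frac{6A^2u^2}{\psi^2}.\tag{7}$$
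The integral in the first equation vanishes at both endpoints, because no boundary condition is imposed on $u$.

We have $Uu\in L^{3/2}$, so Hardy's inequality gives $u'\in L^{3/2}$. Hence $u$ is continuous on $[-\ell,\ell]$ and $Uu\in L^2$. Hardy's inequality now gives $u'\in L^2$, and also $A/\psi\in L^2$. The other two equations yield $A\in C^1$ and $\psi\in C^2$ on the closed interval.

Suppose that $u\in C^k$, $A\in C^{k+1}$ and $\psi\in C^{k+2}$. Dividing a $C^{k+1}$ function that vanishes at $\pm\ell$ by $\psi$ gives a $C^k$ function. So $A/\psi$ and $U$ are $C^k$. The three equations (7) then give in turn $u\in C^{k+1}$, $A\in C^{k+2}$ and $\psi\in C^{k+3}$.

By induction all three functions are smooth on $[-\ell,\ell]$. The strong maximum principle for $6\Delta_{\hat g}u+Uu=0$ shows that $u>0$ at the poles too. Thus $(g,\theta)$ is a smooth unconstrained critical point of $\mathcal S$ with $\theta\not\equiv0$. ∎

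## 5. Proof of Theorem 3

We use a Lyapunov–Schmidt reduction, as in the classical bifurcation theory of gradient operators. By (4) we may fix the volume and let the couplings $(t,ct)$ vary, with $t$ near $t_0=6/(c\mu)$.

### The linearisation

All fields below are $G$-invariant. Fix $\sigma\in(0,1)$. Write $g=e^{2f}(g_0+h)$, with $f,h\in C^{4,\sigma}$ and $h$ a TT tensor for $g_0$. Let $\theta$ range over the direct sum of the $g_0$-coexact $C^{4,\sigma}$ forms and the closed $C^{2,\sigma}$ forms. Put
$$\mathcal L_t(f,\lambda,h,\theta)=\mathcal S_{t,ct}(g,\theta)-2\lambda\big(\operatorname{Vol}(g)-\operatorname{Vol}(g_0)\big).$$

The $L^2(g_0)$-gradient of $\mathcal L_t$ is a smooth map. Its four components lie in $C^{2,\sigma}$, $\mathbb R$, the $C^{0,\sigma}$ TT tensors, and the $C^{2,\sigma}$ one-forms. The first component is $2(R-6|\theta|^2-4\lambda)\,dv_g/dv_{g_0}$.

For every $t$ the gradient vanishes at $(0,\lambda_0,0,0)$. Its derivative there is block diagonal:
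$$\begin{aligned}(f,\dot\lambda)&\mapsto\Big(12\big(\Delta-\tfrac43\lambda_0\big)f-8\dot\lambda,\ -8\textstyle\int f\Big),\\ h&\mapsto(\Delta_L-2\lambda_0)\big(t(\Delta_L-\tfrac43\lambda_0)-\tfrac12\big)h,\\ \theta&\mapsto2(ct\,\delta d-6)\theta .\end{aligned}$$
The second line uses two standard Hessians on TT tensors at an Einstein metric. That of $\int(R-2\lambda_0)$ is $-\frac12(\Delta_L-2\lambda_0)$ [Be, Ch. 4]. That of $\int\|W\|^2$ is $(\Delta_L-2\lambda_0)(\Delta_L-\frac43\lambda_0)$ [Ko, GV].

Since $1/(2t_0)=c\mu/12$, condition (2) makes the first two blocks invertible at $t_0$. The third block is $-12$ on closed forms and is elliptic on coexact forms. Its kernel and cokernel are the coexact $\mu$-eigenspace $\mathcal N$.

### The reduced problem

Prescribe the $\mathcal N$-component $v$ of $\theta$. For $(t,v)$ near $(t_0,0)$, the implicit function theorem solves all equations except the $\mathcal N$-component of the last one. Substituting into $\mathcal L_t$ gives a smooth function $\Phi(t,v)$. Critical points of $\Phi(t,\cdot)$ give critical points of $\mathcal L_t$.

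The linearisation preserves $\mathcal N$ and its complement for every $t$. So the eliminated variables differ from their values at $v=0$ by $O(|v|^2)$, and
$$\Phi(t,v)-\Phi(t,0)=c\mu(t-t_0)|v|^2+O(|v|^3).$$
Hence
$$\Psi_\varepsilon(t,w)=\varepsilon^{-2}\big(\Phi(t,\varepsilon w)-\Phi(t,0)\big)-t$$
extends smoothly to $\varepsilon=0$, with $\Psi_0=c\mu(t-t_0)|w|^2-t$.

Write $w=\rho\xi$ with $|\xi|=1$. For each $\xi$, the function $\Psi_0$ has a non-degenerate critical point in $(t,\rho)$ at $(t_0,(c\mu)^{-1/2})$. For small $\varepsilon$, solve $\partial_t\Psi_\varepsilon=\partial_\rho\Psi_\varepsilon=0$ smoothly in $\xi$. Then maximise the resulting function over the unit sphere of $\mathcal N$.

This gives a critical point of $\Psi_\varepsilon$ with $w\ne0$. So we obtain critical points of $\mathcal L_t$ with $\theta\neq0$, and $(t,g,\theta)\to(t_0,g_0,0)$ as $\varepsilon\to0$.

### The full equations and smoothness

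At such a point the first equation in (1) holds. By diffeomorphism invariance, $\mathcal E$ is then $L^2(g)$-orthogonal to all Lie derivatives $L_Xg$. It is also orthogonal to $\phi g$ and $e^{2f}k$, for all functions $\phi$ and all $g_0$-TT tensors $k$.

Consider the map
$$(X,\phi,k)\mapsto L_Xg+\phi g+e^{2f}k,\qquad H^1\times L^2\times L^2_{TT}\to L^2 .$$
It is onto at $g_0$ by the York decomposition. Surjectivity is an open condition, so it is onto for small $\varepsilon$. Therefore $\mathcal E=0$.

Suppose $f,h\in C^{k,\sigma}$ with $k\ge4$. The first equation in (1) gives $\delta\theta=0$ and $\kappa\Delta\theta=6\theta$, so $\theta\in C^{k,\sigma}$. The second gives $\mathcal B(g_0+h)=e^{2f}\mathcal B(g)\in C^{k-2,\sigma}$.

For small TT tensors $h$, this is a quasilinear system whose principal part is a small perturbation of $\Delta^2$. Hence $h\in C^{k+1,\sigma}$. Equation (3) then gives $f\in C^{k+1,\sigma}$.

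So the solutions are smooth, and the same estimates give $C^\infty$ convergence. Rescaling $g$ by $b/t$ proves the first assertion, since $b/t_0=\kappa\mu/6$.

### The sphere

Now let $c/12=5/9$. On the unit sphere $S^4$ we have $\lambda_0=3$. Take $G=\{\pm1\}$. The first spherical harmonics are odd, so $4\notin\Sigma_0$.

The TT eigenvalues of $\Delta_L$ are $l(l+3)+6$ with $l\ge2$ [Bo], so $6\notin\Sigma_2$. The coexact eigenvalues are $(k+1)(k+2)$ with $k\geq1$, and the eigenforms are $G$-invariant for odd $k$ [IT]. If $k\equiv3\pmod 6$, then $4+\frac59\mu$ is not an integer, so (2) holds.

### The torus and K3

We choose a hyperkähler metric $g_0$, and a group $G$ that fixes the three parallel self-dual forms but no non-zero harmonic anti-self-dual form.

On $T^4=\mathbb H/\mathbb Z^4$, take the quaternion group $Q_8$ acting by left multiplication, with the appropriate orientation.

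For K3, take the quartic $x^3y+y^3z+z^3x+w^4=0$ with $G=PSL_2(\mathbb F_7)$. The Ricci-flat Kähler metric in the hyperplane class is unique, hence invariant. The group is simple, so it fixes the holomorphic 2-form. Symplectic automorphisms of orders $2,3,4,7$ have $8,6,4,3$ fixed points respectively [Mu, §1]. The Lefschetz formula gives
$$\dim H^*(K3,\mathbb R)^G=\tfrac1{168}\,(24+21\cdot8+56\cdot6+42\cdot4+48\cdot3)=5 .$$
So the invariant part of $H^2$ is spanned by the three self-dual forms.

In both cases the bundle of trace-free symmetric tensors is $\Lambda^+\otimes\Lambda^-$. On it $\Delta_L$ acts as three copies of the Hodge Laplacian on $\Lambda^-$. Hence $0\notin\Sigma_2$.

If $\eta\ne0$ is an invariant anti-self-dual eigenform with positive eigenvalue, then $\delta\eta\neq0$ is an invariant coexact eigenform with the same eigenvalue. Hence $\Sigma_2\subset\Sigma_1$. So (2) holds whenever $\mu\in\Sigma_1$ and $\frac59\mu\notin\Sigma_1$.

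If there were only finitely many such $\mu$, then $\Sigma_1$ would lie in finitely many geometric progressions of ratio $9/5$. The number of distinct eigenvalues in $[s,2s]$ would then be bounded. But by Weyl's law, for each $\epsilon>0$ the interval $[s,(1+\epsilon)s]$ meets $\Sigma_1$ for all large $s$. This is a contradiction. ∎

## 6. Proof of Theorem 4

Choose the orientation so that $W^+=0$, and put $P=\operatorname{Ric}-\frac R6g$. We use two standard facts [Be, 4.78 and 16.3]. First, $\mathcal B=0$. Second, $\nabla_kP_{ij}-\nabla_iP_{kj}$ is a multiple of the divergence of $W$, so it is anti-self-dual in $(k,i)$.

By (1) and (3),
$$P=\tfrac\lambda3g+6\,\theta\otimes\theta-|\theta|^2g-\kappa\tau .$$
Put $m^2=6/\kappa$, $\phi=\omega+*\omega=2\omega^+$, $p=|\omega^+|$ and $q=|\omega^-|$. Since $d\omega=0$ and $\delta\omega=m^2\theta$,
$$\nabla_k\phi_{ki}=-m^2\theta_i,\qquad\phi_{ki}\nabla_k\theta_i=2p^2 .\tag{8}$$

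For a symmetric tensor $H$ define
$$J(H)=\int\phi_{ki}\,\theta_j\,\nabla_kH_{ij}=\int\big(m^2H(\theta,\theta)-\phi_{ki}H_{ij}\nabla_k\theta_j\big).$$
Clearly $J(g)=0$. Also $J(P)=0$, because $\phi$ is self-dual. We evaluate $J$ on the remaining three terms of $P$.

Directly from (8),
$$J(|\theta|^2g)=\int\big(m^2|\theta|^4-2p^2|\theta|^2\big).$$
Using $\theta_j\nabla_k\theta_j=\frac12\nabla_k|\theta|^2$ and integrating by parts once more,
$$J(\theta\otimes\theta)=\int\big(\tfrac12m^2|\theta|^4+p^2|\theta|^2\big).$$

As skew matrices, $\omega^+$ and $\omega^-$ commute, and their squares are $-p^2/2$ and $-q^2/2$. Therefore
$$\tau=-2\omega^+\omega^-,\qquad\tau^2=p^2q^2,\qquad\phi\,\tau=2p^2\omega^- .$$
Since $\omega^-_{kj}\nabla_k\theta_j=q^2$, we obtain
$$J(\tau)=\int\big(m^2\tau(\theta,\theta)-2p^2q^2\big).$$

Adding these terms gives
$$0=J(P)=\int\Big(\frac{12}\kappa|\theta|^4+8p^2|\theta|^2-6\tau(\theta,\theta)+2\kappa p^2q^2\Big).$$
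Now $6\tau(\theta,\theta)\le6pq|\theta|^2\le2\kappa p^2q^2+\frac9{2\kappa}|\theta|^4$. So the integrand is at least $\frac{15}{2\kappa}|\theta|^4$. Hence $\theta=0$, and (1) gives $\operatorname{Ric}=\lambda g$. ∎

## 7. Proof of Theorem 5

Absorb $\Lambda$ into $F$, and put $d=n-3$. The use of Poisson summation on these spaces follows [CC] and, for shifted Dirac operators, [SZ].

### Reduction to two variables

Along a smooth path $(g_t,T_t)$, identify the spaces of $L^2$ spinors as in [BG]. Then $D_t$ is a smooth family of self-adjoint elliptic first-order operators. Its derivative $\dot D$ depends linearly and continuously on $(\dot g,\dot T)$.

For $f(x)=F(x^2)$ we have
$$\frac d{dt}\operatorname{Tr}f(D_t)=\operatorname{Tr}\big(\dot D_tf'(D_t)\big).$$
To see this, let $C_t=(D_t-i)(D_t+i)^{-1}$. Then $1-C_t$ is a $C^1$ family in the Schatten class of exponent $n+1$. Moreover $f(D_t)=(1-C_t)^{n+1}\sum_{k\in\mathbb Z}c_kC_t^k$ with rapidly decreasing $c_k$, and the trace can be differentiated term by term. So symmetric criticality applies to $I$.

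Use the compact group generated by $SO(4)$, the translations of $T^d=\mathbb R^d/\mathbb Z^d$, and the signed permutations of its coordinates. It preserves $I$: the spin structure is preserved, and reversing orientation changes $D$ at most by a sign. The invariant pairs are exactly
$$g=r^2g_{S^3}+L^2g_{T^d},\qquad T=\vartheta\,r^3\operatorname{vol}_{S^3},$$
with constants $r,L>0$ and $\vartheta\in\mathbb R$. The volume constraint is $2\pi^2r^3L^d=V$.

The Dirac operator of the unit $S^3$ has eigenvalues $x\in\mathbb Z+\frac12$, with multiplicities $x^2-\frac14$. The volume form acts on its spinors as $\pm1$. The part of $D$ along $S^3$, including the torsion term, anticommutes with the part along $T^d$.

Put $s=\pm\frac32r\vartheta$, with the sign fixed by the Clifford convention. Up to a positive constant factor, $I$ equals
$$S(r,s)=\sum_{x\in\mathbb Z+1/2}\big(x^2-\tfrac14\big)\,H\Big(r,\frac{x-s}r\Big),\qquad H(r,z)=\sum_{k\in\mathbb Z^d}F\big(z^2+a\,r^{6/d}|k|^2\big),$$
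where $a>0$ depends only on $V$ and $d$. We need critical points of $S$ on $(0,\infty)\times\mathbb R$ with $s\ne0$.

### Properties of $S$

Choose a smooth 1-periodic function $\phi$ with $\phi(s)=s-\frac12$ on $[\frac14,\frac34]$, and put $Z=r\partial_r+\phi(s)\partial_s$. The following statements hold, with limits uniform for bounded $s$.

**(a)** $S(r,x)\ge(x^2-\frac14)F(0)$ for all $r$ and all $x\in\mathbb Z+\frac12$.

**(b)** $S\to\infty$ as $r\to\infty$.

**(c)** As $r\to0$, we have $ZS+3S\to0$, and $S(r,j)\to0$ for each integer $j$.

**(d)** The values of $S$ at critical points with $s=0$ are bounded.

Statements (a) and (b) follow from $F\ge0$ and $F(0)>0$, by keeping only terms with $k=0$.

For (c), the terms with $|x-s|\ge\frac14$ and their first derivatives sum to $O(r^N)$ for every $N$. At most one term remains, and none if $s$ is an integer. For the remaining term, $Z$ annihilates $(x-s)/r$. Poisson summation in $k$ gives
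$$H(r,z)=a^{-d/2}r^{-3}\int_{\mathbb R^d}F(z^2+|y|^2)\,dy+O(r^N).$$
This holds uniformly in $z$, and also after applying $r\partial_r$. Thus $r\partial_rH+3H\to0$, which proves (c).

For (d), let $r\to\infty$. The terms with $k\neq0$ and their derivatives decay rapidly. The terms with $k=0$ form a Riemann sum, which gives
$$r^{-2}\partial_rS(r,0)\to3\int_{\mathbb R}z^2F(z^2)\,dz>0 .$$
So critical points with $s=0$ have bounded $r$. By (c), $S(r,0)$ is bounded for bounded $r$.

### A mountain pass

Fix an integer $j\ge1$ and put $h=j(j+1)F(0)$. We claim that $S$ has a critical point with $S\ge h$. Since $j$ is arbitrary, this claim and (d) prove the theorem.

By (c), choose $r_0$ with $S(r_0,j)<h/2$ and $S(r_0,j+1)<h/2$. Let $\gamma$ be the segment joining these two points, and let $h'=\max_\gamma S$. Then make three further choices.

- By (a), choose a half-integer $J>j+1$ with $S>h'$ on the lines $s=\pm J$.
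- By (b), choose $r_2>r_0$ with $S(r_2,s)>h'$ for $|s|\le J$.
- By (c), choose $r_1<r_0/3$ with $ZS<0$ wherever $r\le3r_1$, $|s|\le J$ and $S\ge h/2$.

Let $\chi(r)\in[0,1]$ be smooth, equal to $1$ for $r\le2r_1$ and to $0$ for $r\ge3r_1$. Let $\eta$ be smooth, zero on $(-\infty,h/2]$ and positive elsewhere. Consider the vector field and the compact set
$$X=\eta(S)\big(\chi Z-(1-\chi)\nabla S\big),\qquad K=\{r_1\le r\le r_2,\ |s|\le J,\ S\le h'\}.$$

Near $K$ we have $XS\le0$, and near $r=r_1$ we have $Xr\ge0$. The set $K$ does not meet the other three sides of the rectangle. So the forward flow of $X$ preserves $K$. It also fixes the endpoints of $\gamma\subset K$.

Suppose $S$ had no critical point in $K\cap\{S\ge h\}$. Then $XS$ would be bounded above by a negative constant on this compact set. In finite time the flow would carry $\gamma$ into $\{S<h\}$. But the image of $\gamma$ still crosses the line $s=j+\frac12$, where $S\ge h$ by (a). This contradiction proves the claim. ∎
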